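\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oG}{\overline{G}}
\newcommand{\stab}{\operatorname{\mathsf{stab}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher cluster categories by knitting]
{Recognising higher cluster categories among stable module categories by knitting}
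\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holm and J\o rgensen which identifies certain $u$-cluster categories of types $A$, $D$ and $E$ with stable module categories of selfinjective algebras. One argument covers all types. It builds the equivalence from a slice of the Auslander-Reiten quiver and the definition of the orbit category, and uses no Calabi-Yau dimensions, cluster tilting objects or standardness results.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two constructions in representation theory produce triangulated categories whose Auslander-Reiten (AR) quivers are cylinders or M\"obius bands. This paper gives a direct proof that the categories agree whenever the quivers do.

The {\em stable module category} $\stab A$ of a selfinjective algebra $A$ is the first. If $A$ is connected, not simple, and of finite representation type, then the AR quiver of $\stab A$ is a quotient of the repetitive quiver $\BZ\Delta$ of a Dynkin diagram $\Delta$, see \cite{Riedtmann}. The quotient is recorded by a triple $(\Delta,f,t)$ called the type of $A$. Asashiba \cite[appendix]{Asashiba2} lists an algebra of each type, and we use the triple as its name. In tree class $A$ these are the Nakayama algebras $B_{N,n+1}=(A_n,\frac{N}{n},1)$, with $N$ simple modules and Loewy length $n+1$, and the M\"obius algebras $M_{p,s}=(A_{2p+1},s,2)$.

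The {\em $u$-cluster category} $\sC_u(\Delta)$ is the second. Given an orientation $Q$ of $\Delta$, it is the orbit category of the bounded derived category of $kQ$ under $\tau^{-1}\Sigma^u$, where $\tau$ is the AR translation and $\Sigma$ the suspension. Its triangulated structure is due to Keller \cite{KellerOrbit}.

Holm and J\o rgensen \cite{HJ} related the two constructions by the following theorems. In all of them $u\geq 1$ is an integer and $\simeq$ denotes an equivalence of triangulated categories.

{\bf Theorem A} (Dynkin type $A$).
{\it
\begin{enumerate}
\item If $u$ is even and $n\geq 1$, then $\sC_u(A_n)\simeq\stab B_{N,n+1}$ for $N=\frac{u}{2}(n+1)+1$.

\smallskip

\item If $u$ is odd and the integers $p,s\geq 1$ satisfy $s(2p+1)=u(p+1)+1$, then $\sC_u(A_{2p+1})\simeq\stab M_{p,s}$.
\end{enumerate}
}

{\bf Theorem D} (Dynkin type $D$).
{\it
\begin{enumerate}
\item If $n\geq 4$ and $u\equiv -2 \bmod (2n-3)$, then $\sC_u(D_n)\simeq\stab(D_n,\frac{u(n-1)+1}{2n-3},t)$, where $t=1$ for $nu$ even and $t=2$ for $nu$ odd.

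\smallskip

\item Let $m\geq 2$ with $mu$ even. If $u\equiv -2 \bmod (2m-1)$ and $u\not\equiv -2 \bmod (6m-3)$, then $\sC_u(D_{3m})\simeq\stab(D_{3m},\frac{s}{3},1)$ for $s=\frac{u(3m-1)+1}{2m-1}$.
\end{enumerate}
}

{\bf Theorem E} (Dynkin type $E$).
{\it
\begin{enumerate}
\item If $u\equiv -2 \bmod 11$, then $\sC_u(E_6)\simeq\stab(E_6,\frac{6u+1}{11},t)$, where $t=1$ for $u$ even and $t=2$ for $u$ odd.

\smallskip

\item If $u\equiv -2 \bmod 17$, then $\sC_u(E_7)\simeq\stab(E_7,\frac{9u+1}{17},1)$.

\smallskip

\item If $u\equiv -2 \bmod 29$, then $\sC_u(E_8)\simeq\stab(E_8,\frac{15u+1}{29},1)$.
\end{enumerate}
}

The numerical conditions just make the AR quivers match, so the three theorems are instances of one statement.

{\bf Theorem R} (Recognition from the AR quiver).
{\it If the stable AR quiver of a selfinjective algebra $A$ is isomorphic to $\BZ\Delta/\langle\tau^{-1}\Sigma^u\rangle$ as a translation quiver, then $\sC_u(\Delta)\simeq\stab A$.}

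To prove it, we choose arbitrary irreducible morphisms along one slice of the stable AR quiver. They define a triangulated functor $G$ from the derived category to $\stab A$. Knitting shows that $G$ preserves AR triangles, and this forces the morphisms along the slice to be unique up to scalars. Since the slice is a tree, the scalars can be removed, so $G$ is invariant under $\tau^{-1}\Sigma^u$. A direct limit then turns $G$ into the desired equivalence.

Let us compare this with earlier work. The proof in \cite{HJ} verifies, type by type, the hypotheses of the Morita theorem of Keller and Reiten \cite{KR}. It draws on the Calabi-Yau dimensions computed by Dugas \cite{Dugas}, on Iyama's description of cluster tilting modules \cite{Iyama}, and on mesh calculations in type $E$.

The closest precedent is the work of Amiot \cite{Amiot}, who noted that it gives a second approach to the results of Holm and J\o rgensen. By \cite[thm.\ 7.2]{Amiot}, a connected algebraic triangulated category with finitely many indecomposables is an orbit category provided that it is {\em standard}, that is, $k$-linearly equivalent to the mesh category of its AR quiver. Her proof shows that the AR quiver determines such a category; see \cite[thm.\ 4.1]{Jorgensen} and \cite{KellerRemark}, and see \cite{Muro} for a general theory of enhancements in finite type. Grimeland and Jacobsen \cite{GJ} applied this to all Dynkin orbit categories. In particular, Theorem R for standard algebras is contained in \cite[sec.\ 4]{GJ}, and it is the proof that we offer as new.

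Amiot's route has three stages. The $k$-linear category is identified by means of a covering functor and a standardness theorem, this identification is lifted to bimodules, and the universal property of the DG orbit category \cite[sec.\ 9]{KellerOrbit} is applied. We omit the first stage altogether. There is then no prescribed functor to lift in the second, and the third is replaced by the explicit formula \eqref{equ:limit}.

Several ideas are borrowed. The plan of tensoring with a bimodule and passing to the orbit category comes from Amiot and from Van den Bergh's appendix to \cite{KR}, and our direct limit is a concrete instance of Keller's universal property. The knitting induction and the induction on powers of the radical go back to Riedtmann \cite{Riedtmann}. The deduction of faithfulness from fullness is Rickard's \cite[proof of thm.\ 2.1]{Rickard}.

Sections \ref{sec:cluster} and \ref{sec:stable} state the background on $u$-cluster categories and stable module categories. Section \ref{sec:recognition} proves Theorem R. Section \ref{sec:typeA} deduces Theorem A, and Section \ref{sec:typeDE} deduces Theorems D and E.

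We work over an algebraically closed field $k$. Algebras are finite dimensional, modules are right modules unless stated otherwise, and $\stab A$ is formed from the finitely generated modules.

\section{$u$-cluster categories}
\label{sec:cluster}

This section fixes notation and recalls the definition of the triangulated orbit category.

Let $Q$ be any orientation of a Dynkin diagram $\Delta$ of type $A$, $D$ or $E$. Number the vertices so that $i<j$ for each arrow $\alpha:i\to j$. We view $\alpha$ as an element of $e_j(kQ)e_i$, and hence as a map $P_i\to P_j$ between the projective modules $P_i=e_ikQ$.

Let $\cP$ be the DG category of bounded complexes of finitely generated projective $kQ$-modules, so $\sD=H^0\cP$ is the bounded derived category. As in \cite[sec.\ 5.4]{KellerOrbit}, the functor $\tau^{-1}\Sigma^u$ is induced by a DG functor
\[
  F=-\otimes_{kQ}X:\cP\to\cP,
\]
where $X$ is a bounded complex of finite dimensional bimodules which are projective on both sides.

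\subsection{The repetitive quiver}
\label{subsec:quiver}
By \cite[sec.\ 4]{Happel}, the AR quiver of $\sD$ is $\BZ Q=\BZ\Delta$. Its vertices are the objects $\tau^{-\ell}P_i$ with $\ell\in\BZ$, and each arrow $i\to j$ of $Q$ contributes arrows
\[
  \tau^{-\ell}P_i\to\tau^{-\ell}P_j\to\tau^{-\ell-1}P_i.
\]
For an arrow $v\to w$ the space $\Hom_{\sD}(v,w)$ is one-dimensional, so we regard the arrow as a non-zero morphism, defined up to a scalar. Let $\BN Q$ be the full subquiver given by $\ell\geq 0$. It is closed under successors.

Each vertex is of the form $\Sigma^dL$ for a module $L$, and it lies in $\BN Q$ precisely when $d\geq 0$. As $\tau^{-1}$ never decreases $d$, the functor $F$ strictly increases it. So $F$ maps $\BN Q$ into itself, each $F$-orbit meets $\BN Q$, and
\begin{equation}
\label{equ:vanishing}
  \Hom_{\sD}(P_i,F^{\ell}P_j)=0 \quad\mbox{for } \ell\neq 0.
\end{equation}

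The Coxeter number $h$ is $n+1$, $2n-2$, $12$, $18$, $30$ for $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, respectively. If $\Delta$ is $E_6$, or is $A_n$ or $D_n$ with $n>1$ odd, then $\BZ\Delta$ has a unique automorphism $\zeta$ of order two. In all other cases put $\zeta=1$. On $\BZ\Delta$ we have $\Sigma^2=\tau^{-h}$, and $\Sigma=\zeta\tau^{-h/2}$ if $h$ is even; see \cite[table p.\ 359]{MY}. Hence, setting $r=\frac{uh}{2}+1$,
\begin{equation}
\label{equ:F}
  F=\zeta^u\tau^{-r} \quad\mbox{on $\BZ\Delta$ whenever $uh$ is even.}
\end{equation}
Draw $\BZ\Delta$ as usual, so that $\tau^{-1}$ goes one unit to the right and each arrow goes half a unit to the right. Whatever the parity of $uh$, the automorphism $F$ moves each vertex $r>0$ units to the right. So there are finitely many $F$-orbits, and distinct immediate successors of a vertex lie in distinct $F$-orbits.

\subsection{The triangulated structure}
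\label{subsec:orbit}
The DG orbit category $\cO$ of \cite[sec.\ 5.1]{KellerOrbit} has the same objects as $\cP$. With the colimit in its definition written out, its morphism complexes are
\begin{equation}
\label{equ:orbit}
  \cO(P,P')=\Big(\bigoplus_{a,b\geq 0}\cP(F^aP,F^bP')\Big)\Big/\langle f-Ff\rangle.
\end{equation}
To compose two classes, apply powers of $F$ to representatives until they are composable in $\cP$.

The $u$-cluster category is $\sC=\sC_u(\Delta)=H^0\cO$. Note that $P\cong FP$ in $\sC$. Keller proves in \cite[secs.\ 4--6]{KellerOrbit} that $\cO$ is pretriangulated, that is, the Yoneda embedding identifies $\sC$ with a triangulated subcategory of the derived category of $\cO$. This defines the triangulated structure of $\sC$. The only general fact about DG categories which we need is that a DG functor between pretriangulated DG categories induces a triangulated functor on $H^0$, see \cite{BK}.

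\section{Stable module categories}
\label{sec:stable}

This section recalls the background on a selfinjective algebra $A$.

\subsection{Complete resolutions}
Let $\cE$ be the pretriangulated DG category of acyclic complexes of projective $A$-modules, not necessarily finitely generated. Taking cycles in degree zero is a triangulated equivalence from $H^0\cE$ to the stable category of all $A$-modules \cite[sec.\ 4.3]{KellerDG}. Let $\sS\subseteq H^0\cE$ be the full subcategory, closed under isomorphisms, which corresponds to $\stab A$.

A direct limit of projective $A$-modules is projective \cite[thm.\ P]{Bass}, so $\cE$ is closed under direct limits of chain maps. The same holds for its contractible complexes, since these are the ones whose cycle modules are projective.

\subsection{AR triangles}
Let $\rad$ be the radical of $\sS$. A morphism between indecomposables lies in $\rad$ if it is not invertible, and is irreducible if it lies in $\rad$ but not in $\rad^2$. The AR sequences of $A$ give AR triangles
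\begin{equation}
\label{equ:AR}
  x\stackrel{a}{\longrightarrow}\bigoplus_i y_i\stackrel{b}{\longrightarrow}\tau^{-1}x\longrightarrow\Sigma x
\end{equation}
in $\sS$, with one summand $y_i$ for each arrow $x\to y_i$ of the stable AR quiver. The components of $a$ and $b$ are irreducible, and each radical morphism starting in $x$ factors through $a$; see \cite[sec.\ I.4]{HappelBook}. We include the proof of the following well known observation.

\begin{Lemma}
\label{lem:AR}
Suppose that the $y_i$ are pairwise non-isomorphic. If all components of $a':x\to\bigoplus_i y_i$ are irreducible, then each distinguished triangle beginning with $a'$ is isomorphic to \eqref{equ:AR}.
\end{Lemma}

\begin{proof}
Write $a'=\varphi a$. The off-diagonal entries of the matrix $\varphi$ are radical. The diagonal entries are invertible, for otherwise a component of $a'$ would lie in $\rad^2$. So $\varphi$ is invertible.
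\end{proof}

\subsection{Types}
\label{subsec:types}
The algebra $A$ has {\em type} $(\Delta,f,t)$ if its stable AR quiver is
\[
  \BZ\Delta/\langle\xi\tau^{-f(h-1)}\rangle,
\]
where $\xi$ is an automorphism of $\BZ\Delta$ of finite order $t$. By \cite{Asashiba1} and \cite{Asashiba2}, every connected non-simple selfinjective algebra of finite representation type has a type, and the types which occur are
\begin{gather*}
  (A_n,\tfrac{s}{n},1),\quad (A_{2p+1},s,2),\quad (D_n,s,1),\quad (D_n,s,2),\quad (D_4,s,3),\\
  (D_{3m},\tfrac{s}{3},1)\ \mbox{with $m\geq 2$ and $3\nmid s$},\quad (E_n,s,1),\quad (E_6,s,2),
\end{gather*}
for integers $p,s\geq 1$. This list plays no part in the proof of Theorem R.

\section{Recognition from the AR quiver}
\label{sec:recognition}

This section proves Theorem R, which we restate in the notation above.

\begin{Theorem}
\label{thm:R}
Let $A$ be a selfinjective algebra whose stable AR quiver is isomorphic to $\BZ Q/\langle F\rangle$ as a translation quiver. Then there is a triangulated equivalence $\sC\to\sS$.
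\end{Theorem}

\begin{proof}
For a vertex $v$ of $\BZ Q$, let $\pi v$ be the indecomposable object of $\sS$ which corresponds to its $F$-orbit. By assumption, the AR triangles of $\sS$ have the form
\[
  \pi x\longrightarrow\bigoplus_{x\to v}\pi v\longrightarrow\pi\tau^{-1}x\longrightarrow\Sigma\pi x.
\]
The summands in the middle are pairwise non-isomorphic by Subsection \ref{subsec:quiver}, so Lemma \ref{lem:AR} applies to these triangles. We divide the argument into five parts.

\medskip
{\em Knitting a functor. }
We define objects $T_j\cong\pi P_j$ of $\sS$ by induction on $j$. Put $L_j=\bigoplus_{i\to j}T_i$ and choose a chain map $L_j\to\pi P_j$ whose components are irreducible in $\sS$. Together with the inclusion of $L_j$ into the contractible complex $\cone(1_{L_j})$, it gives a chain map
\begin{equation}
\label{equ:split}
  L_j\longrightarrow T_j:=\pi P_j\oplus\cone(1_{L_j})
\end{equation}
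which is split injective in each degree. Its components $\mu_\alpha:T_i\to T_j$, one for each arrow $\alpha:i\to j$, are irreducible in $\sS$.

Since $kQ$ has no relations, the $\mu_\alpha$ make $T=\bigoplus_jT_j$ a complex of $kQ$-$A$-bimodules. We get a DG functor
\[
  G=-\otimes_{kQ}T:\cP\to\cE \quad\mbox{with}\quad GP_j=T_j,\quad G\alpha=\mu_\alpha.
\]
It induces a triangulated functor $G:\sD\to\sS$, because the $P_j$ generate $\sD$.

We claim that for each vertex $w=\tau^{-\ell}P_j$ of $\BN Q$ we have $Gw\cong\pi w$, and that $G$ sends the arrows of $\BN Q$ ending in $w$ to irreducible morphisms. Use induction on $(\ell,j)$ in the lexicographic order, which increases along arrows. For $\ell=0$ the claim holds by construction. For $\ell>0$, apply $G$ to the AR triangle
\[
  \tau w\longrightarrow\bigoplus_{v\to w}v\longrightarrow w\longrightarrow\Sigma\tau w.
\]
By induction, the first morphism becomes a morphism $\pi\tau w\to\bigoplus\pi v$ with irreducible components. By Lemma \ref{lem:AR}, the image of the triangle is the AR triangle ending in $\pi w$. This proves the claim. It also shows that {\em $G$ preserves all AR triangles starting in $\BN Q$.}

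\medskip
{\em Spanning the morphism spaces. }
Fix an indecomposable object $y$ of $\sS$. For each $w$ in $\BN Q$ with $Gw\cong y$, choose any isomorphism $\theta_w:Gw\to y$. We claim that, for each $v$ in $\BN Q$,
\begin{equation}
\label{equ:span}
  \Hom_{\sS}(Gv,y)=\sum_w\theta_w\circ G\Hom_{\sD}(v,w).
\end{equation}
Denote the right hand side by $V(v)$. The radical of $\sS$ is nilpotent since $\sS$ is Hom finite with finitely many indecomposables. So it suffices to show
\[
  \Hom_{\sS}(Gv,y)=V(v)+\rad^q(Gv,y)
\]
for all $v$ and all $q\geq 0$. This is trivial for $q=0$. Assume it for $q$, and take $g:Gv\to y$. If $Gv\cong y$, subtract a scalar multiple of $\theta_v\in V(v)$ to make $g$ radical; otherwise $g$ is radical already. As $G$ preserves the AR triangle starting in $v$, we can write $g=\sum_a g_a\circ Ga$, where $a:v\to v'$ runs through the arrows starting in $v$. Now $g_a\in V(v')+\rad^q$ and $Ga\in\rad$, whence $g\in V(v)+\rad^{q+1}$. This proves \eqref{equ:span}.

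Take $v=P_i$ and $y=T_j$. Then $w$ ranges over part of the $F$-orbit of $P_j$, and only $w=P_j$ contributes, by \eqref{equ:vanishing}. Thus
\begin{equation}
\label{equ:one}
  \dim_k\Hom_{\sS}(T_i,T_j)=1 \quad\mbox{for each arrow $i\to j$ of $Q$.}
\end{equation}

\medskip
{\em Invariance under $F$. }
We have $GF=-\otimes_{kQ}T'$ for the complex of bimodules $T'=X\otimes_{kQ}T$. It consists of the complexes $T'_j=GFP_j$ and the chain maps $\mu'_\alpha=GF\alpha$. By the first part of the proof, $T'_j\cong\pi FP_j=\pi P_j$, so we can choose homotopy equivalences $\beta_j:T_j\to T'_j$. Moreover, $\mu'_\alpha$ is irreducible in $\sS$ since $F\alpha$ is an arrow of $\BN Q$.

For $\alpha:i\to j$, the morphisms $\beta_j\mu_\alpha$ and $\mu'_\alpha\beta_i$ are therefore non-zero in $\sS$, and by \eqref{equ:one} they are proportional. Since $Q$ is a tree, we can rescale the $\beta_j$, working outwards from one vertex, so that $\beta_j\mu_\alpha=\mu'_\alpha\beta_i$ in $\sS$ for all $\alpha$.

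By induction on $j$, we now replace $\beta_j$ by a homotopic chain map $\psi_j$ for which these equations hold strictly. For each $\alpha:i\to j$, choose a homotopy $\sigma_\alpha$ with
\[
  \mu'_\alpha\psi_i-\beta_j\mu_\alpha=d\sigma_\alpha+\sigma_\alpha d.
\]
As \eqref{equ:split} splits in each degree, there is a map $\sigma:T_j\to T'_j$ of degree $-1$ with $\sigma\mu_\alpha=\sigma_\alpha$ for all these $\alpha$. Then $\psi_j=\beta_j+d\sigma+\sigma d$ satisfies $\psi_j\mu_\alpha=\mu'_\alpha\psi_i$.

The $\psi_j$ form a chain map of bimodules $\psi:T\to T'$. This gives chain maps
\[
  \psi_P=1_P\otimes\psi:GP\to GFP
\]
which are natural with respect to all morphisms of $\cP$. They are homotopy equivalences for $P=P_j$, and hence for all $P$ because the $P_j$ generate $\sD$.

\medskip
{\em Passing to the orbit category. }
For $P$ in $\cP$, define an object of $\cE$ by
\begin{equation}
\label{equ:limit}
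  \oG P=\varinjlim\big(GP\xrightarrow{\ \psi_P\ }GFP\xrightarrow{\ \psi_{FP}\ }GF^2P\longrightarrow\cdots\big).
\end{equation}
Given $f$ in $\cP(F^aP,F^bP')$, the maps $GF^{\ell}f:GF^{a+\ell}P\to GF^{b+\ell}P'$ for $\ell\geq 0$ commute with the transition maps, by naturality of $\psi$. They induce a map $\oG f:\oG P\to\oG P'$. This assignment is linear, it respects differentials, identities and composition, and it gives the same result for $f$ and $Ff$. By \eqref{equ:orbit} it is a DG functor $\cO\to\cE$, so it induces a triangulated functor $\oG:\sC\to H^0\cE$.

The cone of the natural map $GP\to\oG P$ is the direct limit of the cones of the homotopy equivalences $GP\to GF^{\ell}P$, so it is contractible. Hence $\oG$ takes values in $\sS$, and we may identify the composition
\[
  \sD\longrightarrow\sC\stackrel{\oG}{\longrightarrow}\sS
\]
with $G$.

\medskip
{\em The equivalence. }
Each $F$-orbit meets $\BN Q$, so each object of $\sC$ is isomorphic to a finite sum of vertices $v$ of $\BN Q$. For these, $\oG v\cong\pi v$. It follows that $\oG:\sC\to\sS$ is essentially surjective and sends non-zero objects to non-zero objects.

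Let $v$ and $v'$ be in $\BN Q$ and apply \eqref{equ:span} to $y=Gv'$. Each $w$ in the sum is in the $F$-orbit of $v'$, so we can choose $\theta_w$ to be the image under $\oG$ of an isomorphism $w\to v'$ in $\sC$. Then \eqref{equ:span} shows that $\oG$ is full.

Finally, suppose $\oG f=0$, and form a distinguished triangle $c\stackrel{f}{\to}c'\stackrel{g}{\to}c''\to\Sigma c$ in $\sC$. Then $\oG g$ has a left inverse, which by fullness is of the form $\oG g'$. The cone of $g'g$ is sent to zero, so it is zero, and $g'g$ is invertible. Now $gf=0$ gives $f=0$. Thus $\oG$ is faithful, and it is a triangulated equivalence.
\end{proof}

Comparing \eqref{equ:F} with the definition of type gives the form in which we use the theorem.

\begin{Corollary}
\label{cor:type}
Let $uh$ be even, let $r=\frac{uh}{2}+1$, and let $t$ be the order of $\zeta^u$. Then $\sC_u(\Delta)\simeq\stab A$ for every selfinjective algebra $A$ of type $(\Delta,\frac{r}{h-1},t)$.
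\end{Corollary}

\section{Dynkin type $A$}
\label{sec:typeA}

This section reads off Theorem A from Corollary \ref{cor:type}.

\begin{proof}[Proof of Theorem A]
{\em Nakayama algebras. }
In part (i), $h=n+1$ and $u$ is even. So $r=N$ and $t=1$, and the type in the corollary is $(A_n,\frac{N}{n},1)$. This is the type of $B_{N,n+1}$.

{\em M\"obius algebras. }
In part (ii), $h=2p+2$, so $r=u(p+1)+1=s(2p+1)$. Since $u$ is odd and $\zeta\neq 1$, we have $t=2$. The type in the corollary is $(A_{2p+1},s,2)$, which is that of $M_{p,s}$.
\end{proof}

\begin{Remark}
\label{rem:A1}
For $A_1$ we have $h=2$ and $\zeta=1$, so the corollary gives $\sC_u(A_1)\simeq\stab B_{u+1,2}$ for odd $u$ as well.
\end{Remark}

\section{Dynkin types $D$ and $E$}
\label{sec:typeDE}

This section reads off the two remaining theorems. Here $h$ is even, so Corollary \ref{cor:type} is available for all $u$. Since $h-1$ is odd and $2r=u(h-1)+(u+2)$, each divisor $e$ of $h-1$ satisfies
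\begin{equation}
\label{equ:congruence}
  e\mid r \;\Longleftrightarrow\; u\equiv -2 \bmod e.
\end{equation}

\begin{proof}[Proof of Theorem D]
For $D_n$ we have $h-1=2n-3$ and $r=u(n-1)+1$, and $t=2$ precisely when $nu$ is odd. In part (i), the number $\frac{r}{2n-3}$ is an integer by \eqref{equ:congruence}, and the type in the corollary is the one stated.

In part (ii) we have $n=3m$, so $h-1=3(2m-1)$, and $t=1$ because $mu$ is even. By \eqref{equ:congruence}, the number $s=\frac{r}{2m-1}$ is an integer not divisible by $3$. The type in the corollary is $(D_{3m},\frac{s}{3},1)$.
\end{proof}

\begin{proof}[Proof of Theorem E]
For $E_6$, $E_7$, $E_8$, the number $\frac{r}{h-1}$ equals $\frac{6u+1}{11}$, $\frac{9u+1}{17}$, $\frac{15u+1}{29}$, respectively. Under the given congruences it is an integer by \eqref{equ:congruence}. We have $t=2$ for $E_6$ with $u$ odd, and $t=1$ otherwise. So the corollary gives all three parts.
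\end{proof}

\begin{Remark}
No further $u$-cluster category of Dynkin type is the stable module category of a connected selfinjective algebra. Indeed, the AR quiver of $\sC_u(\Delta)$ is $\BZ\Delta/\langle F\rangle$ by \cite[prop.\ 1.3]{BMRRT}, and this quotient determines $\Delta$ and the conjugacy class of $\langle F\rangle$ by \cite{Riedtmann}. So $r$ must be an integer, and $(\Delta,\frac{r}{h-1},t)$ must be on the list in Subsection \ref{subsec:types}. By the calculations above, this happens only in the situations of Theorems A, D, E and Remark \ref{rem:A1}.
\end{Remark}

\end{document}
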